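\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Nucleation barriers for martensite: the role of the middle eigenvalue, the cofactor conditions and the volume change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how the least energy of a martensitic inclusion of volume $V$ depends on the lattice parameters, in three-dimensional geometrically linear elasticity and with no assumption on shape or microstructure. For a non-degenerate pair of twins with a habit plane, it scales like $V^{4/5}+|\lambda_2|^{6/13}V^{11/13}$ in the bulk and like $V^{2/3}+\kappa^{1/3}|\lambda_2|^{2/3}V^{7/9}$ at a suitably oriented corner. Here $\lambda_2$ is the middle eigenvalue of the transformation strain and $\kappa$ measures the failure of the cofactor conditions. For the cubic-to-tetragonal transformation with volume change $\delta$, it scales like $V^{9/11}+\delta^{4/13}V^{11/13}$. For any transformation with a volume change, and with all its variants admitted, the least possible rate $V^{4/5}$ is attained if and only if $\lambda_2=0$.
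\end{abstract}

\section{Introduction}
In this paper we study how the lattice parameters of a martensitic transformation enter its nucleation barrier. Experiments show that thermal hysteresis drops sharply when the middle eigenvalue $\lambda_2$ of the transformation strain is tuned to zero,\footnote{In terms of the stretch tensor of the nonlinear theory, this is the condition $\lambda_2=1$.} and that it is much less correlated with the volume change \cite{Cui}. Zhang, James and M\"uller \cite{ZJM} explained the first fact by computing the energy of a twinned nucleus of prescribed form. The stronger cofactor conditions \cite{CSDJ} have since been used to design reversible alloys. We find the sharp dependence of the barrier on these three quantities, for nuclei of arbitrary form.

We use the geometrically linear model of \cite{KKO,BG}. The austenite has stress-free strain $0$, and the martensitic variants have strains $K=\{e^{(1)},\dots,e^{(N)}\}$. An inclusion in a domain $\Omega\subset\R^3$ is described by
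\begin{equation}\label{chi}
\chi_i\in BV(\Omega,\{0,1\}),\qquad \chi_M:=\sum_{i=1}^N\chi_i\le1,\qquad \int_\Omega\chi_M\dd x=V,
\end{equation}
where $M$ is the region occupied by martensite. With $e(u):=\frac12(\nabla u+\nabla^tu)$, its energy and the minimal energy are
\[
E[\chi]:=\sum_i\int_\Omega|\nabla\chi_i|+\inf_{u\in H^1(\Omega,\R^3)}\int_\Omega\Big|e(u)-\sum_i\chi_ie^{(i)}\Big|^2\dd x,\qquad
\cE_\Omega(V):=\inf_{\chi\textrm{ as in }\eqref{chi}}E[\chi].
\]
For $V\le1$ the isoperimetric inequality and comparison with a ball give $\cE_\Omega(V)\sim V^{2/3}$, so we consider $V\ge1$.

For one variant compatible with austenite, Kn\"upfer and Kohn \cite{KK} proved that $\cE_{\R^3}(V)\sim V^{4/5}$. For the volume-preserving cubic-to-tetragonal transformation, which has no free parameter, the scaling is $V^{9/11}$ by Kn\"upfer, Kohn and Otto \cite{KKO}. It becomes $V^{11/13}$ if only two variants are present (Kn\"upfer and Otto \cite{KO}), and $V^{7/9}$ at a generic corner (Bella and Goldman \cite{BG}). Ball and James \cite[Section 7]{BJ}, with the cubic-to-orthorhombic transformation in mind, asked how such barriers depend on $\lambda_2$.

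Our main result answers this question for nuclei made of one pair of twins, which is the setting of \cite{ZJM}. The pair may belong to any transformation. It comes with three numbers, defined in Section~\ref{secmod}: $\lambda:=|\lambda_2|$, the defect $\kappa$ in the cofactor conditions, and the twin fraction $\theta<\frac12$ given by the crystallographic theory.

\begin{theorem}\label{thtwin}
Let $K$ be a non-degenerate pair of twins (see \eqref{nondeg}) and let $V\ge1$. If $\theta\ge0$, so that there is a habit plane, then
\begin{equation}\label{bulk}
\cE_{\R^3}(V)\sim V^{4/5}+\lambda^{6/13}V^{11/13}.
\end{equation}
If in addition $\Omega$ is a corner which is cut off by a habit plane as in \eqref{domain}, then
\begin{equation}\label{corner}
\cE_{\Omega}(V)\sim V^{2/3}+\kappa^{1/3}\lambda^{2/3}V^{7/9}.
\end{equation}
If $\theta<0$, then $\cE_{\R^3}(V)\sim V^{4/5}+\lambda^2V$. All constants are uniform as $\lambda\to0$ and as $\kappa\to0$.
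\end{theorem}

Thus, at a given $\lambda_2$, approaching the cofactor conditions gains at most a constant factor in the bulk, but it does lower the barrier at corners.

The volume change matters when the variants are able to accommodate each other, so we study it for the full cubic-to-tetragonal transformation. Up to a factor, its strains are
\begin{equation}\label{tetra}
e^{(i)}=\be_i\otimes\be_i-\theta\,\mathrm{Id},\qquad i=1,2,3.
\end{equation}
Twinned martensite has a habit plane exactly when $0\le\theta\le\frac12$, and the volume change is $\delta:=|1-3\theta|$.

\begin{theorem}\label{thtetra}
Let $K$ be given by \eqref{tetra} with $0<c_0\le\theta\le\frac12$. Then for $V\ge1$, with constants depending only on $c_0$,
\[
\cE_{\R^3}(V)\sim V^{9/11}+\delta^{4/13}V^{11/13}.
\]
\end{theorem}

The law of \cite{KKO} therefore persists up to $V\sim\delta^{-11}$ and no further. Beyond that volume the optimal scaling is reached by two separate plates which are tilted against each other by an angle of order $\delta$.

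Our last result applies to every transformation with a volume change, including the cubic-to-orthorhombic and cubic-to-monoclinic ones with all their variants.

\begin{theorem}\label{thall}
Let $K$ be a finite set of strains with $0\notin\conv K$, and let $V\ge1$. If some element of $K$ has middle eigenvalue zero, then $\cE_{\R^3}(V)\sim V^{4/5}$. Otherwise $\cE_{\R^3}(V)\ges V^{4/5}(\log V)^{3/5}$. The constants depend on $K$.
\end{theorem}

Let us translate these laws into barriers. An undercooling $\tau\in(0,1]$ adds $-\tau V$ to the energy. Let $\mathcal B$ be the infimum of $\sup(E-\tau V)$ over all $L^1$-continuous paths from pure austenite to a state with $E-\tau V<0$. In \eqref{bulk}, \eqref{corner} and Theorem~\ref{thtetra}, let $V_c$ be the volume at which the right-hand side equals $\tau V$. Then $\mathcal B\sim\tau V_c$. Indeed, for small $c$ every path crosses the volume $cV_c$, where $E\ge2\tau V$, while for large $C$ the dilations of a near-minimizer of volume $CV_c$ form a path along which $E\les\tau V_c$. In the three cases we obtain respectively
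\[
\mathcal B\sim\tau^{-4}+\lambda^3\tau^{-11/2},\qquad
\mathcal B\sim\tau^{-2}+\kappa^{3/2}\lambda^3\tau^{-7/2},\qquad
\mathcal B\sim\tau^{-9/2}+\delta^2\tau^{-11/2}.
\]
The undercooling needed to bring the barrier down to a given level thus has a cusp at $\lambda_2=0$, as in the experiments. Above its minimal value it grows like $\lambda^{6/11}$ in the bulk and like $\kappa^{3/7}\lambda^{6/7}$ at a corner.

We should say what is not proved here. Theorem~\ref{thtwin} describes the whole transformation only when there are two variants, as in the tetragonal-to-orthorhombic and orthorhombic-to-monoclinic cases. For the six orthorhombic variants with $\lambda_2\neq0$, it provides an upper bound which does not match the lower bound of Theorem~\ref{thall}, so that part of the question in \cite{BJ} remains open. We also say nothing about the geometrically nonlinear theory.

The dependence on a small twin fraction was known for a prescribed austenite-martensite interface \cite{Co,Zw,CZ}, and for a prescribed rectangular nucleus in the plane \cite{CDMZ}. Nuclei of free shape have also been studied without gauge invariance \cite{RT,TZ} and in planar nonlinear elasticity \cite{AKKR}. A logarithmic loss as in Theorem~\ref{thall} was found for prescribed planar domains in \cite{GRTZ}.

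Each of our lower bounds shows first that an inclusion of low energy is thick, and then that a thick inclusion strains the austenite. For the first step, \cite{BG} relies on the rigidity theorem of Capella and Otto \cite{CO}, which concerns fixed lattice parameters. We replace it by an elementary rule: if three corners of a suitable parallelogram lie in the austenite, then usually so does the fourth. As in \cite{CO}, the relevant directions are those which no variant stretches. For Theorem~\ref{thtetra} we start from a cubic quantity, an idea of \cite{KKO}, and obtain the power of $\delta$ from a positivity argument. For Theorem~\ref{thall} we sum over scales along lines, in the spirit of \cite{CKN}. The upper bounds combine the lenses of \cite{KK,KKO} with a version of the branching of Kohn and M\"uller \cite{KM} (see also \cite{CZ,CM}) which stays optimal when the twins meet the habit plane at a small angle.

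\medskip
\textbf{Notation} We write $f\les g$ if $f\le Cg$, and $f\sim g$ if also $g\les f$. Constants depend only on $c_0$ and $c_1$ (see Section~\ref{secmod}), or on $K$ in the case of Theorem~\ref{thall}. We set $a\odot b:=\frac12(a\otimes b+b\otimes a)$, and $\med$ denotes the middle one of three numbers. The average along a vector $v$ is
\[
A_v^\ell f(x):=\frac1\ell\int_0^\ell f(x+sv)\dd s.
\]

\section{The model}\label{secmod}

Two strains are compatible if they are the values of some $e(u)$ on the two sides of a plane. This happens if and only if their difference has the form $a\odot n$, with $n$ normal to the plane, and such a form exists if and only if the middle eigenvalue of the difference vanishes (see \cite{Bh}).

By a pair of twins we mean two different strains which are mirror images of each other. In an orthonormal basis $(\be_1,\be_2,\be_3)$ with $\be_1$ normal to the mirror, and after a rotation about $\be_1$, they read
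\[
e^{(1)}=\begin{pmatrix}g_{11}&0&g_{13}\\0&g_{22}&g_{23}\\g_{13}&g_{23}&g_{33}\end{pmatrix},\qquad
e^{(2)}=\begin{pmatrix}g_{11}&0&-g_{13}\\0&g_{22}&g_{23}\\-g_{13}&g_{23}&g_{33}\end{pmatrix}.
\]
They are compatible across the twinning planes $\{x_1=0\}$ and $\{x_3=0\}$. We call $m$ a habit normal if a convex combination of the two strains equals $b\odot m$ for some $b$. We set
\[
\lambda:=|\lambda_2(e^{(1)})|,\qquad\kappa:=|g_{22}|.
\]
Since
\begin{equation}\label{det}
\det\big((1-\theta)e^{(1)}+\theta e^{(2)}\big)=\det e^{(1)}+4\theta(1-\theta)g_{13}^2g_{22},
\end{equation}
the cofactor conditions, which ask that every mixture be compatible with austenite, require $\lambda=\kappa=0$. We say that the pair is \emph{non-degenerate} if \eqref{det} vanishes for some $\theta\in\R$ and if, for a fixed $c_0>0$,
\begin{equation}\label{nondeg}
|e^{(1)}|\le c_0^{-1},\qquad|g_{13}|\ge c_0,\qquad g_{23}^2-g_{22}g_{33}\ge c_0,\qquad c_0\le1-2\theta\le c_0^{-1}.
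\end{equation}
This covers a neighborhood of every pair with $\lambda=0\neq\kappa$. It allows $\kappa\to0$ for twins of type I/II ($g_{23}\neq0$). It excludes the limit $\kappa\to0$ for compound twins, and twin fractions tending to $\frac12$.

A corner is an open convex cone $\Omega$. In \eqref{corner} we assume that for a fixed $c_1>0$, some unit vector $y_0$ and some unit habit normal $m$,
\begin{equation}\label{domain}
B(y_0,c_1)\subset\Omega,\qquad x\cdot m\le-c_1|x|\ \textrm{ for }x\in\Omega,\qquad|m\times\be_3|\le\kappa/c_1.
\end{equation}
The second condition says that the habit plane cuts off the corner, as in \cite{BG}. The third is void when $\kappa\ge c_1$. For small $\kappa$ it selects the habit planes which are almost parallel to a twinning plane. These exist by \eqref{habit} below.

If $Q$ and $Q^{-1}$ are bounded matrices, replacing $(u,\chi)$ by $(\pm Q^tu(Q\,\cdot),\chi(Q\,\cdot))$ and $e^{(i)}$ by $\pm Q^te^{(i)}Q$ changes volumes and energies by bounded factors. This leads to a normal form.

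\begin{lemma}\label{lmnormal}
By such a change of variables, which preserves $\{x_3=0\}$ and changes $\kappa$ by a bounded factor, the quadratic forms of a non-degenerate pair become
\begin{equation}\label{normal}
q_\pm(x)=x_3(x_2\pm x_1)+\kappa(x_2^2-t^2x_1^2),\qquad t:=1-2\theta,\quad0\le\kappa\le1.
\end{equation}
Moreover $\lambda\sim\kappa|\theta|$.
\end{lemma}

\begin{proof}
Choose the sign so that $g_{22}\ge0$. Let $g$ be a square root of $g_{23}^2-g_{22}g_{33}$ with $g\,g_{23}\ge0$. Replacing $x_2$ by $x_2-g_{33}x_3/(g+g_{23})$ turns the forms into $g_{11}x_1^2\pm2g_{13}x_1x_3+g_{22}x_2^2+2gx_2x_3$. Rescaling the axes gives $x_3(x_2\pm x_1)+\kappa x_2^2+\sigma x_1^2$ with $\kappa\le1$. The mixture with fraction $\theta$ has determinant $-(\sigma+\kappa t^2)/4$, so $\sigma=-\kappa t^2$.

By \eqref{nondeg}, $e^{(1)}$ is uniformly indefinite on the mirror plane, so its extreme eigenvalues have modulus $\sim1$. Hence $\lambda\sim|\det e^{(1)}|\sim\kappa|1-t^2|\sim\kappa|\theta|$.
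\end{proof}

In the normal form,
\begin{equation}\label{habit}
(1-\theta)q_+(x)+\theta q_-(x)=(x_2+tx_1)\big(x_3+\kappa(x_2-tx_1)\big).
\end{equation}
For $\theta\ge0$ there is therefore a habit normal at an angle $\les\kappa$ from $\be_3$.

\section{Lower bound}\label{seclow}

In this section we prove the lower bounds in the three theorems. We fix $\chi$ as in \eqref{chi} and $u\in H^1(\Omega,\R^3)$, and we write
\[
F:=\sum_i\chi_ie^{(i)},\qquad\eps:=e(u)-F,\qquad E(X):=\int_X|\eps|^2\dd x+\sum_i\int_X|\nabla\chi_i|,
\]
together with $E:=E(\Omega)$ and $\tau:=E/V$. We often use the following consequence of slicing in $BV$ \cite[Section 3.11]{AFP}: for an open set $X'\subset\Omega$ and $y\in\R^3$,
\begin{equation}\label{slice}
\big|\{x:[x,x+y]\subset X'\textrm{ and }\chi\textrm{ is not constant on }[x,x+y]\}\big|\le|y|\sum_i\int_{X'}|\nabla\chi_i|.
\end{equation}

\subsection*{The cost of a thick inclusion}

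The next lemma extends the estimate of \cite{KK} to inclusions which are only mostly contained in a set of small perimeter.

\begin{lemma}\label{lmthick}
Let $\Omega=\R^3$ and $0\notin\conv K$. There is $c_2>0$ such that every set $G$ of finite volume and perimeter with $|M\setminus G|\le c_2V$ satisfies
\[
E\ges V^2\Per(G)^{-3/2}.
\]
The constants depend only on $\max_i|e^{(i)}|$ and $\dist(0,\conv K)$. In particular $E\ges V^{4/5}$.
\end{lemma}

\begin{proof}
Let $P:=\Per(G)$ and $R:=\Lambda P^{1/2}$, with $\Lambda\ge1$ to be fixed. Since $|\int F|\ges V$, there is a vector $y$ of length $R$ such that
\[
f(x):=R^{-2}\int_0^1y\cdot F(x+sy)y\dd s
\]
satisfies $|\int f|\ges V$. Let $H$ be the set of $x$ for which $[x,x+y]$ meets $G$ in positive length. By \eqref{slice} for $\chi_G$ and the isoperimetric inequality, $|H|\le|G|+RP\les RP$. Moreover $\int_{\R^3\setminus H}|f|\les|M\setminus G|$, so $\int_H|f|\ges V$ if $c_2$ is small.

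To a segment $[x,x']$ we associate the number
\[
(u(x')-u(x))\cdot(x'-x)=\int_0^1(x'-x)\cdot e(u)(x+s(x'-x))(x'-x)\dd s.
\]
From the left-hand side one sees that its sum over the four sides of a parallelogram equals its sum over the two diagonals. We apply this to the parallelogram spanned at $x$ by $y$ and $y'\in B_R$, and average in $y'$. This gives
\[
|f(x)|\les\int_0^1|\eps|(x+sy)\dd s+\sum_\gamma\frac1{|B_R|}\int_{B_R}\int_0^1(\chi_M+|\eps|)(x+\gamma)\dd s\dd y',
\]
where $\gamma$ runs through $sy'$, $y+sy'$, $sy+y'$, $sy+sy'$ and $(1-s)y+sy'$.

We now integrate over $H$, and fix $s_0\in(0,1)$. The terms containing $\eps$ contribute $\les(|H|E)^{1/2}$. The terms containing $\chi_M$ with $s\le s_0$ contribute $\les s_0V$. For $s\ge s_0$, the point $x+\gamma$ is uniformly distributed over a ball of radius at least $s_0R$, so the average of $\chi_M$ is $\les V/(s_0R)^3$. Altogether
\[
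V\les(RPE)^{1/2}+s_0V+s_0^{-3}\Lambda^{-2}V.
\]
Choosing $s_0$ small and then $\Lambda$ large proves the estimate. For the last assertion take $G=M$, whose perimeter is at most $E$.
\end{proof}

\subsection*{A pair of twins in the bulk}

We work in the normal form \eqref{normal} and write $\lambda=\kappa|\theta|$. Both forms contain the term $x_2x_3$, so $\dist(0,\conv K)\ges1$ and Lemma~\ref{lmthick} gives $E\ges V^{4/5}$ in $\R^3$. In a corner, the relative isoperimetric inequality gives $E\ges V^{2/3}$. It remains to obtain the terms containing $\lambda$, and we may assume $\lambda>0$.

Let first $\theta<0$, that is $t>1$. For a matrix $S$, let $S'$ be the $2\times2$ matrix of the associated bilinear form on the vectors $(1,0,0)$ and $(0,1,-2\kappa)$. Since
\[
q_\pm(x_1,x_2,-2\kappa x_2)=-\kappa\big((x_2\pm x_1)^2+(t^2-1)x_1^2\big),
\]
we have $|F'|\les\kappa\chi_M$ and $\det F'\sim\kappa\lambda\chi_M$. On the other hand $\int\det e(u)'\le\int\det(\nabla u)'=0$. Hence $\kappa\lambda V\les\kappa(EV)^{1/2}+E$, and $E\ges\lambda^2V$ follows because $\lambda\les\kappa$.

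From now on $\theta>0$. The following lemma is the rule announced in the introduction.

\begin{lemma}\label{lmpar}
Let $|v|,|v'|\les1$ and $\gamma>0$ satisfy, for all $i$,
\[
v\cdot e^{(i)}v=v'\cdot e^{(i)}v'=0,\qquad|v\cdot e^{(i)}v'|\ges\gamma.
\]
Let $\ell\ge\gamma^{-2}$, and let $X$ be open with $X':=X+[0,2\ell]v+[0,2\ell]v'\subset\Omega$. Then there is $\beta\ge0$ such that
\[
\chi_M\le(A_v^\ell+A_{v'}^\ell+A_v^\ell A_{v'}^\ell)\chi_M+\beta\ \textrm{ in }X,\qquad\int_X\beta\les(\ell/\gamma)^{2/3}E(X').
\]
\end{lemma}

\begin{proof}
Let $w:=(\ell/\gamma)^{2/3}\le\ell$. For $s,s'\in[0,\ell]$, let $U$ be the set of $x\in X\cap M$ such that none of $x+sv$, $x+s'v'$, $x+sv+s'v'$ lies in $M$. It is enough to prove $|U|\les wE(X')$, since we can then take for $\beta$ the average of $\chi_U$ over $s$ and $s'$.

Let $y:=v+v'$, $\phi:=y\cdot Fy$, and
\[
\Delta f(x):=f(x)-f(x+sv)-f(x+s'v')+f(x+sv+s'v').
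\]
The function $\phi$ vanishes outside $M$, and $|\phi|\ges\gamma$ in $M$. Hence $|\Delta\phi|\ges\gamma$ in $U$.

Since $\partial_v(u\cdot v)=v\cdot\eps v$ and $\partial_{v'}(u\cdot v')=v'\cdot\eps v'$, the norm of $\Delta(u\cdot y)=\Delta(u\cdot v)+\Delta(u\cdot v')$ in $L^2(X\cup(X+wy))$ is $\les\ell E(X')^{1/2}$. From $\partial_y(u\cdot y)=\phi+y\cdot\eps y$ we then get
\[
\int_X\Big|\int_0^w\Delta\phi(x+\sigma y)\dd\sigma\Big|^2\dd x\les\ell^2E(X').
\]
By \eqref{slice}, the inner integral equals $w\Delta\phi(x)$ outside a set of measure $\les wE(X')$. Chebyshev's inequality yields $|U|\les(w+\ell^2\gamma^{-2}w^{-2})E(X')=2wE(X')$.
\end{proof}

Both forms \eqref{normal} vanish on the four vectors
\[
v_0:=(0,0,1),\qquad v_1:=(1,t,0),\qquad v_2:=(-1,t,0),\qquad v_3:=(0,1,-\kappa).
\]
On their sums they take the values
\[
\begin{array}{lll}
q_\pm(v_0+v_1)=t\pm1,&q_\pm(v_0+v_2)=t\mp1,&q_\pm(v_0+v_3)=1,\\[3pt]
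q_\pm(v_1+v_2)=4\kappa t^2,\quad&q_\pm(v_1+v_3)=\kappa(t\mp1),\quad&q_\pm(v_2+v_3)=\kappa(t\pm1).
\end{array}
\]
Thus Lemma~\ref{lmpar} applies with $\gamma=\theta$ to the three pairs containing $v_0$, and with $\gamma=\lambda$ to the other three. We also note that $|\det(v_1,v_2,v_3)|\sim\kappa$, while the other triples have determinants of modulus $\sim1$. We abbreviate $A_i^\ell:=A_{v_i}^\ell$.

\begin{lemma}\label{lmsix}
Let $\lambda^{-2}\le\kappa r\le\ell\le r$, and let $X$ be open with $X':=X+\sum_{i=0}^3[0,6r]v_i\subset\Omega$. Then there is $\beta\ge0$ such that
\begin{equation}\label{six}
\chi_M\le\sum_AA\chi_{M\cap X'}+\beta\ \textrm{ in }X,\qquad\int_X\beta\les(\ell/\lambda)^{2/3}E(X').
\end{equation}
The sum has $3^6$ terms. Each $A$ is a product of averages which contains
\begin{itemize}
\item[(a)] the factor $A_1^rA_2^rA_3^r$, or
\item[(b)] a factor $A_0^rA_i^\ell A_j^\ell$ with $1\le i<j\le3$.
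\end{itemize}
The same holds if some of the $v_i$ are replaced by $-v_i$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lmpar} with length $r$ for the pairs containing $v_0$, and with length $\ell$ for the others. This is allowed since $r\ge\theta^{-2}$, and we have $r/\theta\le\ell/\lambda$. Number the six pairs, and let $X_0:=X$ and $X_k:=X_{k-1}+[0,2r]v+[0,2r]v'$, where $(v,v')$ is the $k$-th pair. Then $X_6=X'$, and Lemma~\ref{lmpar} reads $\chi_M\le\mathcal A_k\chi_M+\beta_k$ in $X_{k-1}$. The operator $\mathcal A_k$ preserves order and maps $L^1(X_k)$ to $L^1(X_{k-1})$ with norm at most $3$. Inserting the six inequalities into each other gives \eqref{six} with $\sum A=\mathcal A_1\cdots\mathcal A_6$.

The averages commute, and each term of this product contains an average from every pair. It therefore contains $A_i^\ell A_j^\ell$ for some $1\le i<j\le3$, and also either $A_0^r$ or $A_1^rA_2^rA_3^r$.
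\end{proof}

We can now prove the lower bound in \eqref{bulk}. Let $T:=c\lambda\tau^{-3/2}$ for a small constant $c$. If $T<\lambda^{-2}$, then $\tau\ges\lambda^2$. Together with $\tau\ges V^{-1/5}$ this gives $\tau=\tau^{3/13}\tau^{10/13}\ges\lambda^{6/13}V^{-2/13}$, as required.

If $T\ge\lambda^{-2}$, we use Lemma~\ref{lmsix} with $X=\R^3$ and $\ell=\kappa r=T$. Let $\varphi:=\sum A\chi_M$. We have $\|\partial_vA_v^\ell f\|_{L^1}\le2\|f\|_{L^1}/\ell$. Moreover, every $\xi\in\R^3$ satisfies
\[
|\xi|\les\kappa^{-1}\sum_{i=1}^3|\xi\cdot v_i|\qquad\textrm{and}\qquad|\xi|\les|\xi\cdot v_0|+|\xi\cdot v_i|+|\xi\cdot v_j|\quad(1\le i<j\le3).
\]
Using the first bound for terms of type (a) and the second for type (b), we find $\int|\nabla\varphi|\les V/T$. By the coarea formula, one of the sets $G=\{\varphi>s\}$ with $\frac14<s<\frac12$ has $\Per(G)\les V/T$. Since $\beta\ge\frac12$ in $M\setminus G$,
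\[
|M\setminus G|\les(T/\lambda)^{2/3}E=c^{2/3}V.
\]
For small $c$, Lemma~\ref{lmthick} gives $E\ges V^{1/2}T^{3/2}$. This means $\tau^{13/4}\ges\lambda^{3/2}V^{-1/2}$, that is $E\ges\lambda^{6/13}V^{11/13}$.

\subsection*{A pair of twins at a corner}

Instead of balls we use the convex sets $Z(x,r):=x+\sum_{i=0}^3(-6r,6r)v_i$, whose inner and outer radii are $\sim r$. We measure the amount of martensite in thin horizontal slabs by
\[
\Theta(x,r):=\frac1{\kappa r^3}\max_{z\in\R}\big|M\cap Z(x,r)\cap S_z\big|,\qquad S_z:=\R^2\times(z-\kappa r,z+\kappa r).
\]

\begin{lemma}\label{lmlocal}
For every sufficiently small constant $\eta>0$ the following holds. If $Z:=Z(x,r)\subset\Omega$ and $\Theta(x,r)=\eta$, then $E(Z)\ges\eta\,\kappa^{1/3}\lambda^{2/3}r^{7/3}$.
\end{lemma}

\begin{proof}
Since $Z$ is covered by $\les1/\kappa$ slabs, $|M\cap Z|\les\eta r^3$. In particular $|M\cap Z|\le\frac12|Z|$.

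Assume first $\kappa r<\lambda^{-2}$. A set of positive measure of horizontal sections of $M\cap Z$ have area at least $\eta r^2/2$. By the trace and Poincar\'e inequalities in $Z$,
\[
\eta r^2\les\Per(M\cap Z)\les E(Z)+|M\cap Z|/r\les E(Z).
\]
This is enough, because $\kappa^{1/3}\lambda^{2/3}r^{7/3}\le r^2$.

Assume now $\kappa r\ge\lambda^{-2}$. Up to a null set, $Z$ is the union of the sixteen sets $X=x+\sum_i(-6r,0)\sigma_iv_i$ with $\sigma_i=\pm1$. To each of them we apply Lemma~\ref{lmsix} with the vectors $\sigma_iv_i$, so that $X'\subset Z$. The factor in (a) is the average over a parallelepiped of volume $\sim\kappa r^3$ which is contained in a slab. Hence the terms of type (a) are $\les\eta$ pointwise.

We first take $\ell=r$. Then the terms of type (b) are $\les|M\cap Z|/r^3\les\eta$ as well. For small $\eta$ we get $\chi_M\le2\beta$, and so
\[
|M\cap Z|\les(r/\lambda)^{2/3}E(Z).
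\]
We next take $\ell=\kappa r$. Absorbing the terms of type (a) gives $\chi_M\le2\sum_{\mathrm{(b)}}A\chi_{M\cap Z}+2\beta$. We integrate this over the slab which realizes $\Theta$. Since $v_0$ is vertical, $\int_{S_z}A_0^rf\le2\kappa\int f$ for $f\ge0$. Therefore
\[
\eta\kappa r^3\les\kappa|M\cap Z|+(\kappa r/\lambda)^{2/3}E(Z)\les(\kappa r/\lambda)^{2/3}E(Z).\qedhere
\]
\end{proof}

We conclude with the covering argument of \cite{BG}. By \eqref{domain} there is $y$ with $|y|\les1$ and $Z(y,1)\subset\Omega$. If $\bar x$ is a density point of $M$, then $Z(\bar x+ry,r)\subset\Omega$ for all $r>0$. The function $r\mapsto\Theta(\bar x+ry,r)$ is continuous, it is $\ges1$ as $r\to0$, and it is at most $V/(\kappa r^3)$. Fixing $\eta$ small, we find a radius $r(\bar x)\le(V/\eta\kappa)^{1/3}$ at which it equals $\eta$. The corresponding set $Z$ lies in $B(\bar x,Cr(\bar x))$. Vitali's lemma selects disjoint balls among these whose radii satisfy $\sum_jr_j^3\ges V$. By Lemma~\ref{lmlocal},
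\[
E\ges\kappa^{1/3}\lambda^{2/3}\sum_jr_j^{7/3}\ge\kappa^{1/3}\lambda^{2/3}\Big(\sum_jr_j^3\Big)^{7/9}\ges\kappa^{1/3}\lambda^{2/3}V^{7/9}.
\]
This completes the lower bounds in Theorem~\ref{thtwin}.

\subsection*{The cubic-to-tetragonal transformation}

Let $K$ be given by \eqref{tetra} and $\Omega=\R^3$. The lower bound in Theorem~\ref{thtetra} is equivalent to
\begin{equation}\label{goal}
V\ges\tau^{-11/2}+\delta^2\tau^{-13/2}.
\end{equation}
Since $V\ge1$, we may assume that $\tau$ is small. We take for $u$ the minimizer of the elastic energy. Then $\nabla u$ is obtained from $F$ by a Fourier multiplier which is smooth and homogeneous of degree zero. Hence
\[
|k||\hat u|\les|\hat F|\les V\qquad\textrm{and}\qquad\|\nabla u\|_{L^p}\les V^{1/p}\quad(1<p<\infty).
\]

\emph{Step 1: low frequencies.} Let $T:=c\tau^{-3/2}$ with $c$ small. We claim that
\begin{equation}\label{low}
\int_{|k|\le C/T}|\hat F|^2\dd k\ges V.
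\end{equation}
With $\omega:=\frac12\operatorname{curl}u$ we have $\det\nabla u=\det e(u)+\omega\cdot e(u)\omega$. Now $\int\det\nabla u=0$, $F$ is diagonal, and $\det F=\theta^2(1-\theta)\chi_M$. By H\"older's inequality,
\begin{equation}\label{cubic}
V\les\sum_{i=1}^3\Big|\int\partial_iu_i\,\omega_i^2\dd x\Big|+(EV)^{1/2}.
\end{equation}
We have $\partial_1\omega_1=\partial_2\eps_{13}-\partial_3\eps_{12}$, and similarly for the other indices, so that $|k_i\hat\omega_i|\les|k||\hat\eps|$. From $\|F(\cdot+h)-F\|_{L^2}^2\les|h|E$, averaged over $|h|\le w$, we get $\int_{|k|\ge1/w}|\hat F|^2\les wE$. Splitting the frequencies at $1/w=T^{-2/3}$, we find for $|s|\le T$
\[
\|\omega_i(\cdot+s\be_i)-\omega_i\|_{L^2}^2\les(T^2w^{-2}+w)E\sim c^{2/3}V.
\]
Replacing $\partial_iu_i$ by $A_{\be_i}^T\partial_iu_i$ in \eqref{cubic} therefore causes an error $\les c^{1/3}V^{1/2}\|\nabla u\|_{L^4}^2\les c^{1/3}V$. For small $c$ and $\tau$ we conclude that
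\[
V\les\sum_i\|A_{\be_i}^T\partial_iu_i\|_{L^2}^2\les\int\min(|k|^2,T^{-2})|\hat u|^2\dd k\les\int\min\big(1,(T|k|)^{-2}\big)|\hat F|^2\dd k.
\]
Since $\int|\hat F|^2\les V$, this proves \eqref{low}.

\emph{Step 2: localization near the twin directions.} Let $d(k)$ be the distance from $k$ to the six lines $\R(\be_i\pm\be_j)$, $i<j$. We claim that
\begin{equation}\label{cone}
d(k)|\hat u|\les|\hat\eps|+\delta|\hat\chi_M|.
\end{equation}
Call the right-hand side $\sigma$. It controls $|k\cdot\hat u|$, and $|k_i\hat u_j+k_j\hat u_i|$ for $i\ne j$. By symmetry and homogeneity we may assume $1=k_1\ge k_2\ge k_3\ge0$. Then $\hat u_j=-k_j\hat u_1+O(\sigma)$ for $j=2,3$, and the two remaining relations give
\[
\big(|1-k_2^2-k_3^2|+k_2k_3\big)|\hat u|\les\sigma.
\]
The bracket is at least $1-k_2^2\ge1-k_2$. It also controls $k_3\le k_2k_3+1-k_2$. As $d(k)\le1-k_2+k_3$, we obtain \eqref{cone}.

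Let $\vartheta^2:=\tau+\delta^2$. From \eqref{cone} and $|\hat F|\le|k||\hat u|+|\hat\eps|$ we get $\int d(k)^2|k|^{-2}|\hat F|^2\les\vartheta^2V$. Together with \eqref{low}, this shows that for one of the six lines $\R\nu$,
\begin{equation}\label{tube}
\int_\Gamma|\hat F|^2\dd k\ges V,\qquad\Gamma:=\{k:|k|\le C/T,\ \dist(k,\R\nu)\le C\vartheta/T\}.
\end{equation}
Since $|\hat F|\les V$, it follows that $V\ges T^3/\vartheta^2$. This is \eqref{goal} if $\delta^2\le\tau$.

\emph{Step 3: the case $\delta^2>\tau$.} Now $\vartheta\sim\delta$. Choose $v\in\{\pm1\}^3$ orthogonal to $\nu$, and let $L$ be a small multiple of $T/\delta$. Then $L|k\cdot v|\le1$ on $\Gamma$, and \eqref{tube} gives
\[
\|A_v^L\chi_M\|_{L^2}^2\ges\|A_v^LF\|_{L^2}^2\ges V.
\]
Let $R$ be a positive integer multiple of $L$. The function $A_v^R\chi_M$ is the mean of $R/L$ translates of the nonnegative function $A_v^L\chi_M$. Dropping the mixed terms in its square, we get $\|A_v^R\chi_M\|_{L^2}^2\ges VL/R$.

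Fix $\phi\in L^1(\R)$ with $\phi\ge\chi_{[0,1]}$ and with $\hat\phi$ supported in $[-1,1]$. Let $\Pi f(x):=\int\phi(s)f(x+sRv)\dd s$ and $Y:=\|\Pi\chi_M\|_{L^2}^2$. Since $\phi\ge\chi_{[0,1]}$ and $|F|\les\chi_M$,
\begin{equation}\label{Y}
Y\ges\frac{VT}{\delta R},\qquad\|\Pi F\|_{L^2}^2\les Y.
\end{equation}
The multiplier of $\Pi$ is bounded and supported in $\{|k\cdot v|\le1/R\}$. There the identity $\partial_v(u\cdot v)=(1-3\theta)\chi_M+v\cdot\eps v$ implies
\[
\delta|\hat\chi_M|\les|\hat u|/R+|\hat\eps|.
\]
Let $\Lambda\ge1$. Where $d(k)\ge\Lambda/R$, \eqref{cone} gives $|\hat u|/R\les(|\hat\eps|+\delta|\hat\chi_M|)/\Lambda$. Where $|k|\ge\Lambda/(\delta R)$, we have $|\hat u|/R\les\delta|\hat F|/\Lambda$. The remaining frequencies have measure $\les\Lambda^3/(\delta R^3)$, and there we use $|\hat\chi_M|\les V$. By the second estimate in \eqref{Y},
\[
Y\les\frac E{\delta^2}+\frac Y{\Lambda^2}+\frac{\Lambda^3V^2}{\delta R^3}.
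\]
We fix $\Lambda$ large and use the first estimate in \eqref{Y} to obtain
\[
\frac{VT}{R}\les\frac E\delta+\frac{V^2}{R^3}.
\]
By Step 2, $(V/T)^{1/2}\ges L$. We can thus choose $R\sim(V/T)^{1/2}$ so large that the last term is absorbed. Then $E\ges\delta V^{1/2}T^{3/2}$, that is $V\ges\delta^2\tau^{-13/2}$. Since $\delta^2>\tau$, this proves \eqref{goal}.

\subsection*{An arbitrary set of variants}

Let $\Omega=\R^3$. For $r>0$, let $G_r$ be the union of those cubes of the grid $r\Z^3$ of which $M$ occupies more than half. By Poincar\'e's inequality, $|M\setminus G_r|\les rE$.

\begin{lemma}\label{lmlog}
If no element of $K$ is compatible with austenite, then $\sum_{j\ge0}\Per(G_{2^j})\les E$.
\end{lemma}

\begin{proof}
Let $\dd\ell$ be the measure on lines which is invariant under rigid motions. On almost every line $\ell$ the function $\chi$ has a finite set $J_\ell$ of jumps, and $\int\#J_\ell\dd\ell\les E$ by slicing. For a ball $B$ let
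\[
D(B):=\int\operatorname{diam}(J_\ell\cap B)\dd\ell,
\]
with $\operatorname{diam}\emptyset=0$. We claim that
\begin{equation}\label{mixed}
\tfrac1{100}|B|\le|M\cap B|\le\tfrac{99}{100}|B|\quad\textrm{ implies }\quad D(B)+\int_B|\eps|^2\dd x\ges|B|.
\end{equation}
By scaling we may assume that $B$ is the unit ball. Suppose that both terms tend to zero along a sequence of configurations. If $x$ and $x+sy$ lie in $B$, the values of $\chi$ at these points can differ only if the segment joining them meets $J_\ell\cap B$. Hence
\[
\int_{\mathbb S^2}\int_{B\cap(B-sy)}|\chi(x+sy)-\chi(x)|\dd x\dd y\les s+D(B)\qquad\textrm{for }s>0.
\]
Comparing $\chi$ with its radial mollifications, we see that a subsequence converges in $L^1(B)$. The limit satisfies the last inequality without the term $D(B)$, so it lies in $BV(B)$. By Korn's inequality, the limit of $F$ is a symmetrized gradient. Both phases are present in the limit, so there is a point at which $F$ has an approximate jump from $0$ to some $e^{(i)}$. Blowing up at this point, we find that $e^{(i)}$ is compatible with austenite. This contradiction proves \eqref{mixed}.

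The ball of radius $2r$ around the center of a square face of $\partial G_r$ satisfies the hypothesis of \eqref{mixed}, and these balls have bounded overlap. If $I$ runs through the intervals between consecutive points of $J_\ell$, we get
\[
\Per(G_r)\les\frac Er+\int\sum_{|I|\le4r}\frac{|I|}r\dd\ell.
\]
When we sum over $r=2^j$, each interval contributes a geometric series with sum at most $8$. The lemma follows.
\end{proof}

The bound $E\ges V^{4/5}$ in Theorem~\ref{thall} is contained in Lemma~\ref{lmthick}. For the logarithmic bound we may assume that $V$ is large and that $E\le V^{9/10}$. By Lemma~\ref{lmlog} there is $r=2^j\le V^{1/20}$ with $\Per(G_r)\les E/\log V$. Since $|M\setminus G_r|\les V^{19/20}$, Lemma~\ref{lmthick} applies and gives $E^{5/2}\ges V^2(\log V)^{3/2}$, as claimed.

\section{Upper bound}\label{secup}

In this section we construct inclusions with the stated energies. It is enough to reach the volume $V$ up to a constant factor, since a dilation then corrects it.

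We start with the branched twins. When $\kappa$ is small, they must refine quickly in the direction normal to the twinning plane, and we cannot afford an error in that derivative. We obtain such a pattern as a minimum of simple profiles. Points are written $(x',z)\in\R^2\times\R$.

\begin{lemma}\label{lmbranch}
Let $0\le\theta\le\frac12$, $\kappa\les1$ and $p>0$ satisfy $\theta^2\kappa^2p\les1$. Let $D\subset\R^2$ be a disc, and let $z^\pm:D\to\R$ have Lipschitz constants $\les\kappa$ and satisfy $0\le z^+-z^-\le T$. Set $W:=\{z^-<z<z^+\}$. Then there are a set $W_2\subset W$ and a Lipschitz function $\psi$ on $D\times\R$ such that
\[
\partial_z\psi=\chi_{W_2}-\theta\chi_W,\qquad\psi=0\textrm{ for }z\le z^-,\qquad\psi=-\theta\min(z^+-z^-,3p)\textrm{ for }z\ge z^+,
\]
and
\[
\int_W|\nabla'\psi|^2+\int_{D\times\R}|\nabla\chi_{W_2}|\les\big(1+(T/p)^{1/3}\big)|D|.
\]
\end{lemma}

\begin{proof}
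We may assume $\theta>0$. Let $\rho:=\min(z-z^-,z^+-z)_+$, $p_j:=2^jp$ and $\rho_j:=2^{3j/2}p$. Let $J\ge0$ be the first index with $\rho_J\ge T$. We define
\[
\Psi_{j,\zeta}(x',z):=\theta\zeta+\theta2^{-j/2}\rho(x',\zeta)+(z-\zeta)_+,\qquad\Psi:=\min\{\Psi_{j,\zeta}:0\le j\le J,\ \zeta\in p_j\Z\}.
\]
Since $\theta\le\frac12$ and $|\partial_z\rho|\le1$,
\[
\Psi_{j,\zeta}-\theta z\ge\theta\big(|z-\zeta|+2^{-j/2}\rho(x',\zeta)\big)\ge\theta\max\big(|z-\zeta|,2^{-j/2}\rho(x',z)\big).
\]
We say that a point has generation $i$ if $i\ge0$ is the first index with $\rho\le\rho_i$. At such a point, the choice $j=i$ and $\zeta\in[z,z+p_i)$ shows that
\begin{equation}\label{stair}
0\le\Psi-\theta z\le3\theta p_i.
\end{equation}
Every pair $(j,\zeta)$ which attains the minimum there thus satisfies $|z-\zeta|\le3p_i$ and $2^{-j/2}\rho\le3p_i$. The second inequality implies $j\ge i-6$.

We now truncate, setting
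\[
\Phi:=\med\big(\theta z^-,\ \Psi-3\theta p,\ \theta\max(z^-,z^+-3p)\big),\qquad\psi:=\Phi-\theta\med(z^-,z,z^+).
\]
By \eqref{stair} with $i=0$, the function $\psi$ has the required values outside $W$. We have $\partial_z\Phi\in\{0,1\}$, and we let $W_2:=\{\partial_z\Phi=1\}\subset W$. If $\Phi\ne\Psi-3\theta p$ at a point of $W$ of generation $i$, then $\rho\le3p_i$ by \eqref{stair}, so that $i\le6$. In all cases, therefore,
\[
|\nabla'\psi|^2\les\theta^2\kappa^22^{-i}\les1/p_i
\]
at the points of $W$ of generation $i$.

On a vertical line, these points form at most two intervals of length $\les\rho_i$. They contribute $\les\rho_i/p_i=2^{i/2}$ to $\int|\nabla'\psi|^2\dd z$. The slope $\partial_z\Psi$ can jump upwards only at a point $z=\zeta$ with $(j,\zeta)$ minimizing. Since $j\ge i-6$, and since upward and downward jumps alternate, there are $\les2^{i/2}$ jumps in these intervals. The truncation adds at most two jumps on each line.

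Locally, $\Phi$ is formed by minima and maxima from finitely many functions $g(x')$ and $g(x')+z$ with $|\nabla g|\les1$. Hence $\partial W_2$ lies in a locally finite union of graphs with bounded slopes, and $|\nabla\chi_{W_2}|\les|\partial_z\chi_{W_2}|$. We conclude by noting that $\sum_{i\le J}2^{i/2}\les1+(T/p)^{1/3}$.
\end{proof}

\subsection*{A twinned plate}

Suppose that, for some bounded vectors $a,b,m,n$ and a unit vector $y$,
\begin{equation}\label{data}
e^{(1)}=b\odot m-\theta\,a\odot n,\qquad e^{(2)}=e^{(1)}+a\odot n,\qquad y\cdot m=y\cdot n=1,\qquad|m-n|\les\kappa.
\end{equation}
For a non-degenerate pair with $\theta\ge0$, this can be arranged for the habit normal from \eqref{habit} or \eqref{domain}, if necessary after exchanging the two variants. One takes $n=\pm\be_3$ with $m\cdot n\ge0$, lets $y$ bisect $m$ and $n$, and rescales the vectors.

Let $x'$ be the projection of $x$ onto $y^\perp$ and let $z:=x\cdot n$. These coordinates have bounded distortion, and $x\cdot m=z-z^-(x')$ with $z^-(x'):=(n-m)\cdot x'$. For $T/R\les\kappa$, we apply Lemma~\ref{lmbranch} on $\{|x'|<2R\}$ with $z^+:=z^-+h$, where $h(x'):=T(1-|x'|/R)_+$. We put variant $2$ in $W_2$ and variant $1$ in the rest of the lens $W$, whose volume is $\sim R^2T$. Let
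\[
u^0:=b\,\med(0,x\cdot m,h)+a\,\psi,
\]
extended by zero to $|x'|\ge 2R$. By \eqref{data}, the elastic strain in $W$ is $O(|\nabla'\psi|)$. Below the lens $u^0=0$. Above it, $u^0$ equals
\[
u^+(x'):=b\,h-\theta a\min(h,3p),
\]
which is supported in $\{|x'|\le R\}$ and satisfies $|u^+|\les T$ and $|\nabla u^+|\les T/R$. We finally cut $u^0$ off between the heights $x\cdot y=CR$ and $x\cdot y=2CR$. This gives
\begin{equation}\label{plate}
E[\chi]\les R^2\big(1+(T/p)^{1/3}\big)+T^2R.
\end{equation}

A single variant $b\odot m$ is the case $\theta=0$, $n=m$, $\kappa=1$, in which we can take $p=T$. With $T=V^{1/5}$ and $R=V^{2/5}$ we recover the bound $V^{4/5}$ of \cite{KK}. This completes the proof of Theorem~\ref{thall}.

\subsection*{A pair of twins}

The strain $e^{(1)}$ lies at distance $\lambda$ from a strain with middle eigenvalue zero. The lens made of one variant therefore gives $\cE_{\R^3}(V)\les V^{4/5}+\lambda^2V$. This is the desired bound if $\theta<0$ or if $\lambda^{10}V\le1$.

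In the remaining case, let
\[
\tau:=\lambda^{6/13}V^{-2/13}\le\lambda^2,\qquad p:=\lambda^{-2},\qquad T:=\lambda\tau^{-3/2},\qquad R:=T/\tau.
\]
Then $R^2T=V$, $T\ge p$, $T/R=\tau\les\kappa$ and $\theta^2\kappa^2p\sim1$. Both terms in \eqref{plate} are $\sim\tau V$, and \eqref{bulk} follows.

For the corner, we translate $\Omega$ so that $M:=\Omega\cap\{x\cdot m>0\}$ has volume $V$. By \eqref{domain} we can arrange that $\overline M\subset B(0,Cr)$, where $r:=V^{1/3}$. If $\lambda=0$, then $e^{(1)}=(b-\theta a)\odot m$, and filling $M$ with variant $1$ costs $\les r^2$.

If $\lambda>0$, we only need twins in a layer of thickness $\sim\kappa r+\lambda^{-2}$ along the habit plane. We apply Lemma~\ref{lmbranch} on $\{|x'|<Cr\}$ with $p=\lambda^{-2}$ and with the constant function $z^+:=\sup z^-+3p$, so that $T\les\kappa r+p$. We put variant $2$ in $M\cap W_2$ and variant $1$ in the rest of $M$, and set
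\[
u:=b\,(x\cdot m)+a\,\psi-\theta a\,(z-z^+)_+\ \textrm{ in }M,\qquad u:=0\ \textrm{ in }\Omega\setminus M.
\]
For $z>z^+$ the function $\psi$ is constant, so there is no elastic strain there. Hence
\[
E[\chi]\les r^2\big(1+(\kappa\lambda^2r)^{1/3}\big)=V^{2/3}+\kappa^{1/3}\lambda^{2/3}V^{7/9}.
\]
Theorem~\ref{thtwin} is proved.

\subsection*{The cubic-to-tetragonal transformation}

Let $\alpha:=\sqrt{1-2\theta}$ and $\alpha':=\sqrt\theta$, so that $\alpha+\alpha'\sim1$ and $|\alpha-\alpha'|\sim\delta$. The strains \eqref{tetra} satisfy \eqref{data} with $\kappa=1$ and
\[
y=\frac{(1,0,1)}{\sqrt2},\quad n=\sqrt2\,(1,1,0),\quad a=\frac{(-1,1,0)}{\sqrt2},\quad m=\frac{\sqrt2\,(\alpha,0,\alpha')}{\alpha+\alpha'},\quad b=\frac{\alpha+\alpha'}{\sqrt2}(\alpha,0,-\alpha').
\]
For $1\le T\le R$, let $u^0$ be the plate constructed above with $p=1$. The reflection $\Sigma$ which exchanges $x_1$ and $x_3$ fixes $y$ and exchanges the variants $1$ and $3$. We add a reflected plate at height $d$, that is, we consider
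\[
u^0(x)+\Sigma u^0\big(\Sigma(x-dy)\big),\qquad d:=C(T+\delta R),
\]
and cut off at a height $\sim R$ as before. Since $|m-\Sigma m|\les\delta$, the two plates are disjoint for large $C$, and every line parallel to $y$ meets them within an interval of length $\les d$.

The interfaces and the twins inside the plates cost $\les R^2T^{1/3}$. The strain of $u^+$ between the plates and in the upper one costs $\les(T/R)^2R^2d$. Above both plates, the displacement before the cut-off is
\[
(b+\Sigma b)\,h-\theta(a+\Sigma a)\min(h,3).
\]
Because $|b+\Sigma b|\les\delta$, the first term costs $\les\delta^2T^2R$. The second term is bounded, and its gradient is $\les T/R$ and supported over an annulus of area $\les R^2/T$. It thus costs $\les TR\le R^2$. Altogether
\[
E[\chi]\les R^2T^{1/3}+T^3+\delta T^2R.
\]
For $0<\tau\le1$ we choose $T:=\tau^{-3/2}$ and $R:=T(\tau^{-1/2}+\delta/\tau)$. Then $E[\chi]\les\tau R^2T$, and the volume is $\sim R^2T\sim\tau^{-11/2}+\delta^2\tau^{-13/2}$. The choice $\tau=\max(V^{-2/11},\delta^{4/13}V^{-2/13})$ makes this volume $\sim V$ and completes the proof of Theorem~\ref{thtetra}.

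\end{document}
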